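\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Rz}{\mathcal R}
\newcommand{\LL}{\mathbb L}
\newcommand{\ba}{\mathbf a}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\ov}{\overline}

\title[Navier-Stokes-Vlasov Equations with Phase Change]
{Global Weak Solutions to the Compressible Navier-Stokes-Vlasov Equations with Evaporation and Condensation}
\author{Claude}
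\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spray of droplets in a viscous compressible gas is studied. The droplets obey a Vlasov equation without diffusion, and the gas obeys the isentropic Navier-Stokes equations with constant viscosities. The two phases exchange mass by evaporation and condensation. They also interact through a drag force which is proportional to the gas density and may be quadratic in the relative velocity. For every adiabatic exponent $\gamma>3/2$, global weak solutions are shown to exist in a bounded three dimensional domain for arbitrary data of finite mass and energy.
\end{abstract}

\maketitle

\section{Introduction}

Gases which carry a large number of small droplets occur in fuel injection, in clouds and in inhalation therapy. Since the work of Williams \cite{W}, such flows have been modeled by a kinetic equation for the droplets coupled to fluid equations for the gas; see \cite{O,PK}. Two effects are basic in these applications. The droplets evaporate and condense, so that the phases exchange mass. Moreover, for fast or very small droplets, the drag is proportional to the local density of the gas. Most of the existence theory leaves out both effects.

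Our aim is to construct global weak solutions of a system which contains both, namely
\begin{equation}\label{sys}
\begin{split}
&\rho_t+\Dv(\rho u)=\Gamma,\\
&(\rho u)_t+\Dv(\rho u\otimes u)+\nabla\rho^\gamma-\LL u=F,\\
&f_t+v\cdot\nabla_xf+\Dv_\xi(\sigma\ba f)=0,
\end{split}
\end{equation}
in a bounded smooth domain $\Om\subset\R^3$. Here $\rho$ and $u$ are the density and velocity of the gas, and $\LL u=\mu\Delta u+(\lambda+\mu)\nabla\Dv u$. The function $f(t,x,\xi)\ge0$ is the number density of droplets with velocity $v$ and mass $s$, where $\xi=(v,s)\in\V:=\R^3\times(1,\infty)$. The factor $\sigma=s^{2/3}$ is proportional to the surface of a droplet. With $w=u-v$, the coupling terms are
\begin{equation}\label{coup}
\begin{split}
\ba&=\Big(\frac{\rho\,(\alpha+\kappa(w))\,w}{s},\ \alpha(\rho-\rho_*)\Big)\in\R^3\times\R,\\
\Gamma&=-\alpha\int_\V(\rho-\rho_*)\,\sigma f\,d\xi,\\
F&=-\int_\V\big[\alpha(\rho u-\rho_*v)+\rho\kappa(w)w\big]\,\sigma f\,d\xi.
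\end{split}
\end{equation}
In words, a droplet captures vapor of velocity $u$ at the rate $\alpha\sigma\rho$, and emits vapor of velocity $v$ at the rate $\alpha\sigma\rho_*(s)$. This is a law of Hertz-Knudsen type with saturation density $\rho_*$. The droplet also feels the drag $\sigma\rho\kappa(w)w$. A constant $\kappa$ gives Epstein's law \cite{E}, and $\kappa(w)=|w|$ gives Newton's law. As in the theory of cloud droplets \cite{PK}, each droplet has a nonvolatile core, whose mass is normalized to $1$. We assume that
\begin{equation}\label{hyp}
\begin{gathered}
\gamma>\tfrac32,\qquad \mu>0,\qquad 2\mu+3\lambda\ge0,\qquad\alpha>0,\\
\kappa:\R^3\to[0,\infty)\ \text{is Lipschitz},\\
0\le\rho_*\in C^1([1,\infty)),\qquad\rho_*(1)=0,\qquad\rho_*\text{ and }\rho_*'\text{ are bounded}.
\end{gathered}
\end{equation}
Examples are $\rho_*=c(1-1/s)$, which is of Raoult type, and $\rho_*=0$, which describes accretion on dust grains.

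We prescribe the initial data
\begin{equation}\label{init}
(\rho,\rho u,f)|_{t=0}=(\rho_0,m_0,f_0)
\end{equation}
and the boundary conditions
\begin{equation}\label{bc}
u=0,\qquad f(t,x,v,s)=f(t,x,v^*,s)\qquad\text{for }x\in\partial\Om,
\end{equation}
where $v^*=v-2(v\cdot n(x))n(x)$ and $n$ is the unit normal. There is no flux through $s=1$.

Without droplets, \eqref{sys} is the compressible Navier-Stokes system. Its weak solutions were constructed by Lions \cite{L}, and for all $\gamma>3/2$ by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}; see also \cite{F,NS}.

For incompressible fluids with linear drag, global weak solutions of the coupled problem were obtained in \cite{H,BDGM,Y}. Wang and Yu \cite{WY} allowed a drag proportional to the fluid density, which is bounded in that setting. Droplets of varying size and temperature in an incompressible flow were modeled in \cite{BGG}, and Boudin, Michel and Moussa \cite{BMM} proved the existence of weak solutions for that model when there are no arbitrarily small droplets. For compressible fluids, Mellet and Vasseur \cite{MV} treated the Vlasov-Fokker-Planck equation with a drag independent of the density. Gamba and Yu \cite{GY} included the breakup of droplets, with no transfer of mass to the gas. For a drag proportional to $\rho$, solutions are known locally in time \cite{BD,CJ}, near equilibrium when there is diffusion in velocity \cite{LMW,LNW}, and for large data in one dimension \cite{LS}. Recently, Choi and Shvydkoy \cite{CS} obtained finite energy weak solutions for a locally averaged drag.

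As far as we know, the existence of global solutions with large data has been open for sprays which exchange mass with a viscous compressible gas. We also know of no such result in several dimensions for constant viscosities and a pointwise drag proportional to $\rho$, when the kinetic equation has no diffusion. We solve the problem for \eqref{sys} in the whole range of exponents of \cite{FNP}.

There are two main difficulties. The first is that $\Dv_\xi(\sigma\ba)$ contains the unbounded function $\rho$. Along a trajectory, $f$ can therefore grow like $\exp(C\int\rho\,dt)$, and the usual $L^p$ bounds on $f$ are lost. We observe that the dissipation caused by phase change controls the integral of $\sigma\rho^\gamma f$. Thus few droplets spend a long time in dense gas, and this gives weak compactness of $f$ in $L^1$.

The second difficulty is that $\Gamma$ and $F$ are then merely integrable. The test function $\nabla\Delta^{-1}b(\rho)$ of the Lions-Feireisl theory produces the term $\int\rho u\cdot\nabla\Delta^{-1}(b'(\rho)\Gamma)$, which the available bounds do not control for small $\gamma$. We work instead with a bounded function of the potential $\Delta^{-1}\Dv(\rho u)$. This yields both the equi-integrability of the pressure and the identity for the effective viscous flux, with no loss in $\gamma$. The approximate solutions are built by operator splitting. As in \cite{MV,Y}, the coupling is truncated in the same way for both phases, so that the energy structure survives.

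In Section 2 we derive the a priori estimate, recall some tools and state the theorem. In Section 3 we build the approximate solutions and prove compactness for the droplets. In Section 4 we prove compactness for the gas and pass to the limit.

\section{A Priori Estimates and Main Results}

We write $Q=(0,T)\times\Om$, $\jv=(1+|v|^2)^{1/2}$, $\nu=2\mu+\lambda$ and $q=2\gamma/(\gamma+1)>6/5$. Set
\[
P(\rho)=\frac{\rho^\gamma}{\gamma-1},\qquad e(\xi)=\frac s2|v|^2+\int_1^sP'(\rho_*(s'))\,ds'.
\]
The energy of a state $(\rho,m,f)$, with $m=\rho u$, is
\[
E=\int_\Om\Big(\frac{|m|^2}{2\rho}+P(\rho)\Big)dx+\int_{\Om\times\V}ef\,dx\,d\xi.
\]
The dissipation is described by $I(u)=\int_\Om(\mu|\nabla u|^2+(\lambda+\mu)|\Dv u|^2)\,dx$ and
\[
D=\rho\Big(\frac\alpha2+\kappa(w)\Big)|w|^2+\alpha(\rho-\rho_*)\big(P'(\rho)-P'(\rho_*)\big)\ge0.
\]

\begin{Lemma}\label{Len}
A smooth solution of \eqref{sys}, \eqref{bc} which decays rapidly in $\xi$ satisfies
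\[
\frac{dE}{dt}+I(u)+\int_{\Om\times\V}\Big(D+\frac\alpha2\rho_*|w|^2\Big)\sigma f\,dx\,d\xi=0.
\]
Moreover, there are constants $c,C>0$ such that
\begin{equation}\label{coer}
D\ge c\big(\rho^\gamma+\rho(1+\kappa(w))|w|^2\big)-C.
\end{equation}
\end{Lemma}

\begin{proof}
The energy of the gas changes at the rate
\[
-I(u)+\int_\Om\Big[u\cdot F+\Big(P'(\rho)-\frac12|u|^2\Big)\Gamma\Big]dx.
\]
That of the droplets changes at the rate $\int(\ba\cdot\nabla_\xi e)\sigma f$, where
\begin{equation}\label{ae}
\ba\cdot\nabla_\xi e=\rho(\alpha+\kappa)\,w\cdot v+\alpha(\rho-\rho_*)\Big(\frac12|v|^2+P'(\rho_*)\Big).
\end{equation}
Adding the two gives the identity. If $\rho\ge2\sup\rho_*$, the last term of $D$ is at least $\frac\alpha2(1-2^{1-\gamma})\rho P'(\rho)$. This gives \eqref{coer}.
\end{proof}

Let $\B$ be the set of $b\in C^2([0,\infty))$ such that $b(0)=0$ and $b'$ has compact support. Functions of $x$ are extended by zero outside $\Om$. We shall use the following existence theorem from \cite{FNP}, in the form given in \cite[Chapter 7]{NS}.

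\begin{Lemma}\label{LNS}
Let $0\le\rho_0\in L^\gamma(\Om)$, let $m_0=0$ on $\{\rho_0=0\}$, and let $|m_0|^2/\rho_0\in L^1(\Om)$. For every $\tau>0$, the first two equations of \eqref{sys} with $\Gamma=0$ and $F=0$ have a weak solution with these data such that
\[
\begin{gathered}
0\le\rho\in L^\infty(0,\tau;L^\gamma)\cap C([0,\tau];L^1),\qquad u\in L^2(0,\tau;H^1_0),\\
\rho u\in C([0,\tau];L^q_{\rm weak}).
\end{gathered}
\]
For $b\in\B$ and for $b(z)=z$,
\[
b(\rho)_t+\Dv(b(\rho)u)=(b(\rho)-\rho b'(\rho))\Dv u\quad\text{in }\mathcal D'((0,\tau)\times\R^3).
\]
For a.e.\ $t$, the energy at time $t$ plus $\int_0^tI(u)$ is at most the initial energy.
\end{Lemma}

The next lemma is a case of the averaging theorems of \cite{DLM,PS}. They apply because bounded families of measures with a common compact support are relatively compact in $W^{-1,p}$ for $p>1$ close to $1$.

\begin{Lemma}\label{Lav}
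Let $g_j$ be bounded in $L^\infty(\R\times\R^3\times\R^3)$, with supports in a fixed compact set. Suppose that $(\partial_t+v\cdot\nabla_x)g_j=M_j+\Dv_vM_j'$, where $M_j,M_j'$ are measures with uniformly bounded total variation. Then $\int g_j\psi(v)\,dv$ is relatively compact in $L^1(\R^4)$ for each $\psi\in C_c^\infty(\R^3)$.
\end{Lemma}

We also use a standard consequence of Egorov's theorem.

\begin{Lemma}\label{Lpr}
If $a_j\to a$ in measure, $c_j\wk c$ in $L^1(Q)$, and $a_jc_j$ is equi-integrable, then $ac\in L^1(Q)$ and $a_jc_j\wk ac$ in $L^1(Q)$.
\end{Lemma}

Our theorem is the following.

\begin{Theorem}\label{T1}
Assume \eqref{hyp}. Let $(\rho_0,m_0)$ be as in Lemma \ref{LNS}, and let $f_0\ge0$ satisfy $s\jv^2f_0\in L^1(\Om\times\V)$. Then, for every $T>0$, the problem \eqref{sys}, \eqref{init}, \eqref{bc} has a weak solution on $(0,T)$. It conserves the total mass $\int_\Om\rho\,dx+\int_{\Om\times\V}sf\,dx\,d\xi$.
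\end{Theorem}

Weak solutions are understood in the following sense. We denote the initial energy by $E_0$.

\begin{Definition}\label{Def}
A triple $(\rho,u,f)$ with $\rho,f\ge0$ is a weak solution if:
\begin{itemize}
\item $\rho\in L^\infty(0,T;L^\gamma)$, $u\in L^2(0,T;H_0^1)$, $\rho|u|^2\in L^\infty(0,T;L^1)$, and $s\jv^2f\in L^\infty(0,T;L^1(\Om\times\V))$;
\item $\big(\rho^\gamma+\rho\jv^{3/2}+\rho(1+\kappa(w))|w|^2\big)\sigma f\in L^1(Q\times\V)$, so that all coupling terms are integrable;
\item for $b\in\B$ and for $b(z)=z$, the equation
\begin{equation}\label{ren}
b(\rho)_t+\Dv(b(\rho)u)=(b(\rho)-\rho b'(\rho))\Dv u+b'(\rho)\Gamma
\end{equation}
holds against test functions in $C_c^\infty([0,T)\times\R^3)$, with datum $b(\rho_0)$;
\item the momentum equation holds against test functions in $C_c^\infty([0,T)\times\Om)$, with datum $m_0$;
\item for all $\varphi\in C_c^2([0,T)\times\R^3\times\R^4)$ such that $\varphi(t,x,v,s)=\varphi(t,x,v^*,s)$ when $x\in\partial\Om$,
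\begin{equation}\label{wv}
\int_{Q\times\V}\big(\varphi_t+v\cdot\nabla_x\varphi+\sigma\ba\cdot\nabla_\xi\varphi\big)f+\int_{\Om\times\V}\varphi(0)f_0=0;
\end{equation}
\item for a.e.\ $t\in(0,T)$,
\begin{equation}\label{ei}
E(t)+\int_0^tI(u)+\int_0^t\int_{\Om\times\V}D\sigma f\le E_0.
\end{equation}
\end{itemize}
\end{Definition}

\begin{Remark}
No $L^p$ bound or entropy bound is assumed on $f_0$, and vacuum is allowed. The constant $\alpha$ may be arbitrarily small, but \eqref{coer} degenerates as $\alpha\to0$. The theorem does not cover the case $\alpha=0$, nor droplets which evaporate completely. The nonnegative term $\frac\alpha2\rho_*|w|^2$ of Lemma \ref{Len} is not retained in \eqref{ei}.
\end{Remark}

\section{The Approximate Solutions}

In this section $j$ is a large integer. Constants $C$ depend only on the data and on $T$, while constants $C_j$ may also depend on $j$.

\subsection{Approximation Scheme}

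Let $\theta_j\ge0$ be a standard even mollifier on $\R^3$, supported in the ball of radius $1/j$. Fix $\zeta\in C_c^\infty(\R)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$, and put
\[
\zeta_j(\xi)=\zeta(|v|/j)\,\zeta(s/j),\qquad\kappa_j(w)=\zeta(|w|/j)\,(\theta_j*\kappa)(w).
\]
Then $0\le\kappa_j\le C(1+|w|)$, $|\nabla\kappa_j|\le C$, and $\kappa_j\to\kappa$ locally uniformly. We write $\ba_j$ and $D_j$ for $\ba$ and $D$ with $\kappa_j$ in place of $\kappa$. The scheme alternates a free evolution of the two phases with an instantaneous exchange between them.

\emph{The exchange.} Let $(\rho,m,f)$ be a state with $m=\rho u$ and $E\le E_0+1$. Suppose that it has the same number of droplets $\int f$ and the same total mass as the initial state. For $x,y\in\Om$ define
\begin{equation}\label{omK}
\begin{split}
\omega(y,\xi)&=\zeta_j\sigma\int_\Om\theta_j(x-y)f(x,\xi)\,dx,\\
K(x,\xi)&=\zeta_j\sigma\int_\Om\theta_j(x-y)\ba_j(y,\xi)\,dy.
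\end{split}
\end{equation}
Let $\Gamma_j$ and $F_j$ be given by \eqref{coup} with $\kappa_j,\omega$ in place of $\kappa,\sigma f$. The exchange of length $h$ replaces the state by
\[
\rho^+=\rho+h\Gamma_j,\qquad m^+=m+hF_j,\qquad f^+=\Psi_\#f,
\]
where $\Psi(x,\xi)=(x,\xi+hK(x,\xi))$ and $\Psi_\#$ denotes the push-forward.

The energy bound and the cut-offs give
\begin{equation}\label{Cj}
\begin{gathered}
\int_\V\omega\,d\xi+|K|+|\nabla_\xi K|\le C_j,\\
|\Gamma_j|\le C_j(1+\rho),\qquad|F_j|\le C_j(1+\rho+|m|).
\end{gathered}
\end{equation}
The $s$-component of $K$ is at least $-C_j(s-1)$, because $\rho_*(1)=0$. Hence, if $C_jh$ is small, $\xi\mapsto\xi+hK$ is a diffeomorphism of $\V$ onto a subset of $\V$. If $\nabla_\xi\varphi$ is locally H\"older continuous in $\xi$ with exponent $1/2$, uniformly in $x$, Taylor's formula gives
\begin{equation}\label{tay}
\int_{\Om\times\V}\varphi\,(f^+-f)=h\int_{\Om\times\V}(K\cdot\nabla_\xi\varphi)f+O(C_jh^{3/2}).
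\end{equation}
The error carries a factor equal to the H\"older seminorm on a bounded set. If $\varphi$ does not depend on $x$, the main term equals $h\int_{\Om\times\V}(\ba_j\cdot\nabla_\xi\varphi)\omega$.

\begin{Lemma}\label{Lex}
If $C_jh$ is small, then $\rho^+\ge\rho/2$, and $m^+=0$ on $\{\rho^+=0\}$. The number of droplets and the total mass are unchanged, and
\[
E^++h\int_{\Om\times\V}D_j\omega\le E+C_jh^{3/2}.
\]
\end{Lemma}

\begin{proof}
The number of droplets is clearly unchanged. For $\varphi=s$ there is no error in \eqref{tay}, and the droplets gain the mass $-h\int\Gamma_j$. So the total mass is unchanged as well.

Put $A=\alpha\int\omega\,d\xi$ and $N=\int\kappa_j(w)w\,\omega\,d\xi$. Both are bounded by $C_j$, and
\begin{align*}
\rho^+&=(1-hA)\rho+h\alpha\int\rho_*\omega\,d\xi,\\
m^+&=(1-hA)\rho\Big(u-\frac{hN}{1-hA}\Big)+h\alpha\int\rho_*v\,\omega\,d\xi.
\end{align*}
This gives the first two claims. By the Cauchy-Schwarz inequality,
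\begin{align*}
\frac{|m^+|^2}{2\rho^+}
&\le\frac{(1-hA)\rho}2\Big|u-\frac{hN}{1-hA}\Big|^2+\frac{h\alpha}2\int\rho_*|v|^2\omega\,d\xi\\
&\le\frac{\rho|u|^2}2+h\int\Big(\frac\alpha2\rho_*|v|^2-\frac\alpha2\rho|u|^2-\rho\kappa_jw\cdot u\Big)\omega\,d\xi+C_jh^2\rho.
\end{align*}
Since $|P'(z)-P'(z')|\le C|z-z'|^{1/2}(z+z')^{\gamma-3/2}$, we also have
\[
P(\rho^+)\le P(\rho)+hP'(\rho)\Gamma_j+C_jh^{3/2}(1+\rho)^\gamma.
\]
Integrate these two inequalities over $\Om$ and add \eqref{tay} with $\varphi=e$. By \eqref{ae}, the terms of order $h$ add up to $-h\int D_j\omega$.
\end{proof}

\emph{The free evolution.} Let $\delta=\delta_j>0$ be small and $t_0=0$. Starting from the state at time $t_{k-1}$, we let the gas evolve on $[t_{k-1},t_{k-1}+\delta]$ by Lemma \ref{LNS}. The droplets move freely and are reflected specularly at $\partial\Om$. This billiard flow is defined almost everywhere, has finitely many reflections in finite time along almost every trajectory, and preserves $|v|$ and Lebesgue measure \cite[Chapter 6]{CFS}.

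We stop at a time $t_k=t_{k-1}+h_k$, with $\delta^2\le h_k\le\delta$. We require that at this time the energy inequality of Lemma \ref{LNS} holds, that $m=\rho u$ with $u\in H_0^1$, and that
\begin{equation}\label{good}
h_k\|\nabla u(t_k)\|_{L^2}^2\le4\int_{t_{k-1}}^{t_k}\big(1+\|\nabla u\|_{L^2}^2\big)\,dt.
\end{equation}
Such a time exists. Indeed, let $Y(\tau)=\int_{t_{k-1}}^{t_{k-1}+\tau}(1+\|\nabla u\|_{L^2}^2)$. If $\tau Y'>4Y$ a.e.\ on $(\delta^2,\delta)$, then $Y(\delta)\ge\delta^{-4}Y(\delta^2)\ge\delta^{-2}$. For small $\delta$ this contradicts the energy inequality. So \eqref{good} holds on a set of times of positive measure, and the other requirements hold almost everywhere.

At time $t_k$ we apply the exchange of length $h_k$. We repeat the process until the first $t_k\ge T$, which we call $T_j$. Only finitely many constants $C_j$ occur in this paper, apart from factors depending on fixed test functions. We choose $\delta_j$ so that $C_j\delta_j^{1/2}\le1/(j(T+1))$ for all of them. Since $\sum h_k^{3/2}\le(T+1)\delta_j^{1/2}$, induction shows that $E\le E_0+1$ at every stage. The construction is therefore well defined.

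Denote the resulting functions by $(\rho_j,u_j,f_j)$, and put $m_j=\rho_ju_j$ and $p_j=\rho_j^\gamma$. For $t\in(t_{k-1},t_k)$, let $\hat\rho_j,\hat u_j,\hat m_j,\hat f_j$ be the values just before the exchange at $t_k$. From now on $\omega_j$, $K_j$, $\ba_j$, $D_j$, $\Gamma_j$, $F_j$ and $\hat w_j=\hat u_j-v$ are computed from these values. They are piecewise constant in time.

\subsection{Uniform Estimates}

Define
\begin{align*}
W_j&=\hat\rho_j^\gamma+(1+\hat\rho_j)\jv^{3/2}+\hat\rho_j(1+\kappa_j(\hat w_j))|\hat w_j|^2,\\
H_j&=(1+\hat\rho_j)\jv+\hat\rho_j(1+\kappa_j(\hat w_j))|\hat w_j|.
\end{align*}
The field $\ba_j$, and the factors of $\omega_j$ in the integrals defining $\Gamma_j$ and $F_j$, are bounded by $CH_j$.

\begin{Proposition}\label{P1}
For a.e.\ $t\in(0,T_j)$, with an error uniform in $t$,
\begin{equation}\label{eij}
E_j(t)+\int_0^tI(u_j)+\int_0^t\int_{\Om\times\V}D_j\omega_j\le E_0+o(1).
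\end{equation}
On $(0,T_j)$, the following sequences are bounded: $\rho_j,\hat\rho_j$ in $L^\infty L^\gamma$; $m_j,\hat m_j$ in $L^\infty L^q$; $u_j,\hat u_j$ in $L^2H_0^1$; and $s\jv^2f_j$, $s\jv^2\hat f_j$ in $L^\infty L^1$. Moreover,
\begin{equation}\label{Wb}
\int_0^{T_j}\int_{\Om\times\V}W_j\omega_j\le C.
\end{equation}
For every measurable set $S\subset(0,T_j)\times\Om\times\V$ and every $M\ge1$,
\begin{equation}\label{ui}
\int_SH_j\omega_j\le C_M\int_S\omega_j+CM^{-1/2}.
\end{equation}
\end{Proposition}

\begin{proof}
Lemmas \ref{LNS} and \ref{Lex} give \eqref{eij}; the incomplete step contributes at most $C_j\delta_j$ to the last integral. The listed bounds follow from the energy bound, the conservation of mass and \eqref{good}. In particular $\int\jv^2\omega_j\le C$, since $\sigma\le s$.

By \eqref{coer}, it remains to bound $\int\hat\rho_j\jv^{3/2}\omega_j$ in order to obtain \eqref{Wb}. The function $\varphi=s\jv^{3/2}$ is invariant under the billiard flow. Since $\kappa_j\le C(1+|w|)$,
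\[
\big((\alpha+\kappa_j)|w|\big)^{3/2}\le C\big(1+(1+\kappa_j)|w|^2\big).
\]
Young's inequality then gives
\begin{align*}
\ba_j\cdot\nabla_\xi\varphi
&=\alpha(\hat\rho_j-\rho_*)\jv^{3/2}+\hat\rho_j(\alpha+\kappa_j)\hat w_j\cdot\nabla_v\jv^{3/2}\\
&\ge\frac\alpha2\hat\rho_j\jv^{3/2}-C\jv^{3/2}-C\hat\rho_j\big(1+(1+\kappa_j)|\hat w_j|^2\big).
\end{align*}
We sum \eqref{tay} over all exchanges. The sum of the left sides is bounded, and the negative terms above have already been controlled. This proves \eqref{Wb}.

Finally, distinguish whether $\jv$ and $|\hat w_j|$ are smaller or larger than $M$. This gives
\[
H_j\le CM^2(1+\hat\rho_j)+M^{-1/2}W_j\le C_M+CM^{-1/2}W_j,
\]
and \eqref{ui} follows.
\end{proof}

\subsection{Compactness of the Droplet Distribution}

The next lemma replaces the $L^\infty$ bound on $f$. We discard bad trajectories by Chebyshev's inequality, a device familiar from \cite{CD}.

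\begin{Lemma}\label{Ldec}
For every $\eta>0$ there is $C_\eta$ such that, for large $j$, we can write $f_j=g_j+r_j$ with $g_j,r_j\ge0$ and the following properties. At all times, including just before an exchange,
\[
g_j\le C_\eta,\qquad g_j=0\ \text{ for }|v|+s>C_\eta,\qquad\int_{\Om\times\V}\sigma r_j\le\eta.
\]
Furthermore $(\partial_t+v\cdot\nabla_x)g_j=\Dv_\xi M_j$ in $\mathcal D'(Q\times\R^4)$, where the vector measure $M_j$ has total variation at most $C_\eta$.
\end{Lemma}

\begin{proof}
For almost every initial point $z\in\Om\times\V$, let $(X_k,\Xi_k)$ be the position of its trajectory just before the $k$-th exchange. Set
\[
\Lambda_j(z)=\sum_kh_k\,(\zeta_j\sigma)(\Xi_k)\int_\Om\theta_j(X_k-y)H_j(t_k-,y,\Xi_k)\,dy.
\]
By \eqref{omK} and \eqref{ui}, $\int\Lambda_jf_0=\int H_j\omega_j\le C$. Let $Z_R$ be the set of initial points at which $f_0\le R$, $|v|+s\le R$ and $\Lambda_j\le R$. Let $g_j$ be the image of $f_0\mathbf 1_{Z_R}$ under the flow of the scheme, and $r_j=f_j-g_j$.

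The integral $\int r_j$ is constant in time, and it tends to zero as $R\to\infty$, uniformly in $j$. Since $\int\sigma r_j\le(\int r_j)^{1/3}(\int sf_j)^{2/3}$, we can fix $R$ so that $\int\sigma r_j\le\eta$.

Along a trajectory from $Z_R$ we have $\sum h_k|K_j|\le C\Lambda_j\le CR$. Hence $|v|+s\le CR$ at all times, and for large $j$ the cut-off $\zeta_j$ equals $1$ near the trajectory. The bounds on $\kappa_j$, $\nabla\kappa_j$, $\rho_*$ and $\rho_*'$ give
\[
|\Dv_\xi(\sigma\ba_j)|\le C\sigma\big(1+\hat\rho_j(1+|\hat w_j|)\big)\le C\sigma H_j.
\]
Thus $\sum h_k|\Dv_\xi K_j|\le CR$ along the trajectory. By \eqref{Cj},
\[
\det(\mathrm{Id}+h_k\nabla_\xi K_j)\ge\exp\big(-h_k|\Dv_\xi K_j|-C_jh_k^2\big).
\]
Every step is injective up to null sets, and the billiard flow preserves measure. Therefore $g_j\le Re^{CR+1}$.

Between exchanges $g_j$ solves the free transport equation in $\Om$. Its jump at $t_k$, tested against $\varphi$, is
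\[
h_k\int_0^1\int_{\Om\times\V}K_j\cdot\nabla_\xi\varphi(x,\xi+\tau h_kK_j)\,g_j(t_k-)\,dx\,d\xi\,d\tau.
\]
This is the $\xi$-divergence of a measure of total variation at most $h_k\int|K_j|g_j(t_k-)$. The sum over $k$ is at most $CR\int f_0$.
\end{proof}

From now on we pass to subsequences without changing notation.

\begin{Proposition}\label{P2}
There is $f\ge0$ such that $f_j\wk f$ and $\omega_j\wk\sigma f$ in $L^1(Q\times\V)$. We have $\Gamma_j=B_j-A_j\hat\rho_j$, where
\begin{equation}\label{AB}
\begin{split}
A_j:=\alpha\int_\V\omega_j\,d\xi&\to A:=\alpha\int_\V\sigma f\,d\xi,\\
B_j:=\alpha\int_\V\rho_*\omega_j\,d\xi&\to B:=\alpha\int_\V\rho_*\sigma f\,d\xi
\end{split}
\end{equation}
strongly in $L^1(Q)$. The sequences $A_j\hat\rho_j$, $\Gamma_j$ and $F_j$ are equi-integrable.
\end{Proposition}

\begin{proof}
By Lemma \ref{Ldec}, each of $f_j$, $\sigma f_j$ and $\omega_j$ is the sum of a bounded function with bounded support and a function which is small in $L^1$. So these sequences are weakly compact in $L^1$. Let $f$ be a weak limit of $f_j$. The last assertion follows from \eqref{ui}, applied to sets $S=S'\times\V$.

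Let $\psi(\xi)=\psi_1(v)\psi_2(s)$ be smooth with compact support. For $\chi\in C_c^\infty(Q)$, Lemma \ref{Lav} applies to $\chi\int g_j\sigma\psi_2\,ds$. Since $g_j$ is bounded and $r_j$ is small, we obtain
\[
\int_\V\psi\sigma f_j\,d\xi\to\int_\V\psi\sigma f\,d\xi\quad\text{strongly in }L^1(Q).
\]
If $\operatorname{dist}(y,\partial\Om)>1/j$, the function $t\mapsto\int\theta_j(x-y)\psi\sigma f_j\,dx\,d\xi$ is Lipschitz between exchanges, with constant $C_j$. At such points $y$, and for large $j$,
\[
\int_\V\psi\omega_j\,d\xi=\theta_j*\int_\V\psi\sigma f_j\,d\xi+O(C_j\delta_j).
\]
Together with equi-integrability, this gives $\int\psi\omega_j\,d\xi\to\int\psi\sigma f\,d\xi$ in $L^1(Q)$. In particular the weak limit of $\omega_j$ is $\sigma f$. By approximation and Lemma \ref{Ldec}, the strong convergence extends to every $\psi$ which is bounded and continuous on $\ov\V$. The choices $\psi=1$ and $\psi=\rho_*$ give \eqref{AB}.
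\end{proof}

\section{The Existence of Weak Solutions}

We now let $j\to\infty$. The main task is to prove that the density converges strongly.

\subsection{Weak Limits}

We first remove the jumps in time. For $t\in(t_{k-1},t_k)$, let $\ell=t-t_{k-1}$. For $b\in\B$, or $b(z)=z$, put
\[
S_j^b=\frac{b(\hat\rho_j+h_k\Gamma_j)-b(\hat\rho_j)}{h_k},\qquad
\tilde b_j=b(\rho_j)+\ell S_j^b,\qquad\tilde m_j=m_j+\ell F_j.
\]
The functions $\tilde b_j$ and $\tilde m_j$ have no jumps. For $b\in\B$, \eqref{Cj} and the bound $\rho^+\ge\rho/2$ show that $S_j^b-b'(\hat\rho_j)\Gamma_j$ and $\ell S_j^b$ tend to zero uniformly. Also $\ell\Gamma_j\to0$ in $L^\infty L^\gamma$ and $\ell F_j\to0$ in $L^\infty L^q$. By Lemma \ref{LNS},
\begin{align}
&\partial_t\tilde b_j+\Dv(b(\rho_j)u_j)=\Sigma_j^b:=\big(b(\rho_j)-\rho_jb'(\rho_j)\big)\Dv u_j+S_j^b,\label{bj}\\
&\partial_t\tilde m_j+\Dv(m_j\otimes u_j)+\nabla p_j-\LL u_j=F_j.\label{mj}
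\end{align}
Equation \eqref{mj} holds in $\mathcal D'(Q)$, with $\tilde m_j(0)=m_0$. For $t<0$ we set $\rho_j=\rho_0$, and set the velocity and the sources equal to zero. Then \eqref{bj} holds in $\mathcal D'((-1,T)\times\R^3)$, which takes account of the initial data.

The sources are equi-integrable. Hence $\tilde b_j$ and $\tilde m_j$ are equicontinuous in time with values in $\mathcal D'(\Om)$. Since $L^q(\Om)$ is compactly embedded in $H^{-1}(\Om)$, the Arzel\`a-Ascoli theorem gives
\begin{equation}\label{unif}
\rho_j,\hat\rho_j\to\rho,\qquad m_j,\hat m_j,\tilde m_j\to m,\qquad b(\rho_j),b(\hat\rho_j)\to\ov b
\end{equation}
in $L^\infty(0,T;H^{-1}(\Om))$. We may also assume that $u_j\wk u$ in $L^2H_0^1$. If a sequence is bounded in $L^\infty L^q$ and converges in $L^\infty H^{-1}$, its product with $u_j$ converges weakly in $L^2L^r$ to the product of the limits, where $1/r=1/q+1/6<1$. Therefore
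\begin{equation}\label{prod}
m=\rho u,\qquad m_j\otimes u_j\wk\rho u\otimes u,\qquad b(\rho_j)u_j\wk\ov b\,u.
\end{equation}

By \eqref{unif}, $\rho_j$ and $\hat\rho_j$ generate the same Young measure. For a function $\beta$ of $z\ge0$, we write $\ov\beta$ for its mean with respect to this measure. For other expressions, a bar denotes the weak $L^1$ limit. Proposition \ref{P2} and Lemma \ref{Lpr} give, for bounded continuous $\beta$,
\begin{equation}\label{Gl}
\beta(\hat\rho_j)\Gamma_j\wk B\,\ov\beta-A\,\ov{z\beta}\quad\text{in }L^1(Q).
\end{equation}
In particular $A\rho\in L^1(Q)$ and $\Gamma_j\wk\Gamma=B-A\rho$. Passing to the limit in \eqref{bj}, we get
\begin{equation}\label{bl}
\partial_t\ov b+\Dv(\ov b\,u)=\ov{\Sigma^b}.
\end{equation}
For $b(z)=z$ this is the first equation of \eqref{sys}.

\subsection{The Pressure and the Effective Viscous Flux}

Let $G_j=p_j-\nu\Dv u_j$. Let $\Delta^{-1}$ be the Newtonian potential on $\R^3$, and $\Rz=\nabla^2\Delta^{-1}$. Fix $0\le\chi\in C_c^\infty(\Om)$ and set
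\[
\Theta_j=\Delta^{-1}\Dv(\chi\tilde m_j),\qquad\Theta=\Delta^{-1}\Dv(\chi m).
\]
By \eqref{unif}, $\Theta_j\to\Theta$ in $L^\infty(0,T;L^2(\Om))$. The gradient $\nabla\Theta_j$ is bounded in $L^\infty L^q$ and converges in $L^\infty H^{-1}$. Hence $u_j\cdot\nabla\Theta_j\wk u\cdot\nabla\Theta$ in $L^2L^r$.

Following Lions \cite{L}, we multiply \eqref{mj} by $\chi$ and apply $\Delta^{-1}\Dv$. This gives
\begin{equation}\label{Th}
\partial_t\Theta_j+u_j\cdot\nabla\Theta_j=-\chi G_j+\Cc_j,
\end{equation}
where
\begin{align*}
\Cc_j&=\big[u_j\cdot\Rz(\chi m_j)-\Rz:(\chi m_j\otimes u_j)\big]+u_j\cdot\Rz(\chi\ell F_j)\\
&\qquad+\nu u_j\cdot\nabla\chi+\Delta^{-1}\Dv Y_j,\\
Y_j&=(m_j\otimes u_j)\nabla\chi+p_j\nabla\chi+\chi F_j+\big(\chi\LL u_j-\LL(\chi u_j)\big).
\end{align*}

\begin{Lemma}\label{LC}
The sequence $\Cc_j$ is equi-integrable on $Q$. If $\Cc_j\wk\ov\Cc$, then $b(\rho_j)\Cc_j\wk\ov b\,\ov\Cc$ in $L^1(Q)$ for every $b\in\B$.
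\end{Lemma}

\begin{proof}
The first three terms of $\Cc_j$ are bounded in $L^2L^r$, and the second tends to zero there. The last term of $Y_j$ contains only $u_j$ and $\nabla u_j$. So $t\mapsto\|Y_j(t)\|_{L^1}$ is equi-integrable. Since $\Delta^{-1}\Dv$ maps $L^1(\Om)$ boundedly into $L^{4/3}(\Om)$, the first claim follows.

Next we show that the bilinear map $(U,h)\mapsto U\cdot\Rz h-\Rz:(h\otimes U)$ sends bounded subsets of $H_0^1\times L^q(\Om)$ to relatively compact subsets of $L^1(\Om)$. For $U\in C_c^\infty(\Om)$ it is an integral operator in $h$ whose kernel is $O(|x-y|^{-2})$, and hence it is compact. The map is also continuous on $L^p\times L^q$ for some $p<6$, and the unit ball of $H_0^1$ is precompact in $L^p$. These two facts prove the assertion.

The maps $U\mapsto U\cdot\nabla\chi$ on $H_0^1$ and $\Delta^{-1}\Dv$ on $L^1(\Om)$ are also compact into $L^1(\Om)$. Thus, up to a term tending to zero in $L^1(Q)$, we have $\Cc_j(t)\in c_j(t)\mathcal K$, where $\mathcal K\subset L^1(\Om)$ is a fixed compact set and $c_j$ is bounded in $L^1(0,T)$. By \eqref{unif}, $b(\rho_j)-\ov b\to0$ weak star in $L^\infty(\Om)$, uniformly in $t$. This convergence is uniform on compact subsets of $L^1(\Om)$. Hence $(b(\rho_j)-\ov b)\Cc_j\to0$ in distributions, and also weakly in $L^1$ by equi-integrability.
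\end{proof}

\begin{Proposition}\label{Pflux}
The sequence $p_j$ is equi-integrable on $(0,T)\times\Om'$ for every $\Om'\Subset\Om$. With $p(z)=z^\gamma$, we have for $b\in\B$
\begin{equation}\label{flux}
\ov{p\,b}-\ov p\,\ov b=\nu\big(\ov{b\Dv u}-\ov b\Dv u\big)\quad\text{a.e.\ in }Q.
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{Th}, $\partial_t\Theta_j$ is bounded in $L^1(Q)$. For $\psi\in C_c^\infty(Q)$, the function $\psi\arctan\Theta_j$ is bounded, its time derivative is in $L^1$, and its gradient is in $L^\infty L^q$. On the other hand, $\tilde b_j$ is bounded, $b(\rho_j)u_j\in L^2L^6$, and $\Sigma_j^b\in L^1$. Mollifying $\Theta_j$ and using dominated convergence, we see that $\psi\arctan\Theta_j$ is an admissible test function in \eqref{bj}. Since $\tilde b_j-b(\rho_j)\to0$ uniformly, \eqref{Th} gives
\begin{equation}\label{key}
\begin{split}
\int_Q\frac{\psi\chi\,b(\rho_j)G_j}{1+\Theta_j^2}
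={}&\int_Q\big[b(\rho_j)(\psi_t+u_j\cdot\nabla\psi)+\psi\Sigma_j^b\big]\arctan\Theta_j\\
&+\int_Q\frac{\psi\,b(\rho_j)\Cc_j}{1+\Theta_j^2}+o(1).
\end{split}
\end{equation}

\emph{Equi-integrability.} Let $\psi\ge0$. Take a nondecreasing $b\in\B$ with $b=0$ on $[0,k]$, $b=1$ on $[2k,\infty)$ and $b'\le C/k$. Then
\[
|\Sigma_j^b|\le C\mathbf 1_{\{\rho_j>k\}}|\Dv u_j|+Ck^{-1}|\Gamma_j|+o(1),
\]
and $|\{\rho_j>k\}|\le C/k$. So \eqref{key} and Lemma \ref{LC} yield
\begin{equation}\label{small}
\lim_{k\to\infty}\limsup_{j\to\infty}\int_{\{\rho_j>2k\}}\frac{\psi\chi\,p_j}{1+\Theta_j^2}=0.
\end{equation}

It remains to treat the set where $\Theta_j$ is large. Choose $\beta\in C^1(\R)$ with $\beta(0)=0$ and $0\le\beta'\le1$, such that $\beta'=0$ on $[-M,M]$ and $\beta'=1$ outside $[-2M,2M]$. Multiply \eqref{Th} by $\psi\beta'(\Theta_j)$ and integrate the time derivative by parts. Since $p_j\ge0$, we find
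\[
\int_{\{|\Theta_j|>2M\}}\psi\chi\,p_j\le C_{\psi,\chi}\int_{\{|\Theta_j|>M\}}\big(|\Theta_j|+|\Dv u_j|+|\Cc_j|+|u_j\cdot\nabla\Theta_j|\big).
\]
The integrand on the right is equi-integrable. So the right side tends to zero as $M\to\infty$, uniformly in $j$. Together with \eqref{small}, this proves equi-integrability on compact subsets of $Q$. The bound on $p_j$ in $L^\infty L^1$ extends it up to $t=0$ and $t=T$.

\emph{The identity.} We pass to the limit in \eqref{key}, using \eqref{prod}, Lemmas \ref{Lpr} and \ref{LC}, and the strong convergence of $\Theta_j$. This gives
\[
\int_Q\frac{\psi\chi\,\ov{bG}}{1+\Theta^2}=\int_Q\big[\ov b(\psi_t+u\cdot\nabla\psi)+\psi\ov{\Sigma^b}\big]\arctan\Theta+\int_Q\frac{\psi\,\ov b\,\ov\Cc}{1+\Theta^2}.
\]
The limit of \eqref{Th} is $\partial_t\Theta+u\cdot\nabla\Theta=-\chi\ov G+\ov\Cc$. Testing \eqref{bl} with $\psi\arctan\Theta$, we obtain the same formula with $\ov b\,\ov G$ in place of $\ov{bG}$. Since $\psi$ and $\chi$ are arbitrary and $\Theta$ is finite a.e., we conclude that $\ov{bG}=\ov b\,\ov G$. This is \eqref{flux}.
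\end{proof}

\subsection{Strong Convergence of the Density}

We follow Feireisl's method \cite{F,FNP} and keep track of the source. Fix a smooth concave nondecreasing function $T_1$ with $T_1(z)=z$ on $[0,1]$ and $T_1=2$ on $[3,\infty)$. Put $T_k(z)=kT_1(z/k)$ for $k\in\mathbb N$. Only countably many functions $b$ are used below, so one subsequence serves for all the weak limits.

\begin{Lemma}\label{Lren}
We have $T_k(\rho)-\ov{T_k}\to0$ in $L^2(Q)$ as $k\to\infty$, and $\rho$ satisfies \eqref{ren}.
\end{Lemma}

\begin{proof}
Define $O_k\ge0$ by $O_k^{\gamma+1}=\int_Q\ov{|T_k-T_k(\rho)|^{\gamma+1}}$. We have
\[
|T_k(z)-T_k(\rho)|^{\gamma+1}\le(z^\gamma-\rho^\gamma)(T_k(z)-T_k(\rho)).
\]
By Jensen's inequality, $\ov p\ge\rho^\gamma$ and $\ov{T_k}\le T_k(\rho)$. Hence \eqref{flux} gives
\[
O_k^{\gamma+1}\le\int_Q\big(\ov{pT_k}-\ov p\,\ov{T_k}\big)\le C\Big(\int_Q\ov{|T_k-\ov{T_k}|^2}\Big)^{1/2}\le CO_k.
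\]
Thus $O_k\le C$, and $T_k(\rho)-\ov{T_k}$ is bounded in $L^{\gamma+1}(Q)$. Moreover,
\[
0\le T_k(\rho)-\ov{T_k}\le\rho-\ov{T_k},\qquad\|\rho-\ov{T_k}\|_{L^1(Q)}\le Ck^{1-\gamma}.
\]
The first claim follows by interpolation.

The function $\ov{T_k}$ is a bounded solution of \eqref{bl}, with $u\in L^2H^1(\R^3)$ and an integrable right side. By the DiPerna-Lions lemma \cite{DL}, such a solution can be renormalized. With $U_k(z)=T_k(z)-zT_k'(z)$ and $b\in\B$, we get
\begin{align*}
\partial_tb(\ov{T_k})+\Dv(b(\ov{T_k})u)={}&\big(b(\ov{T_k})-\ov{T_k}\,b'(\ov{T_k})\big)\Dv u\\
&+b'(\ov{T_k})\big(\ov{U_k\Dv u}+\ov{T_k'\Gamma}\big).
\end{align*}
As $k\to\infty$, we have $\ov{T_k'\Gamma}\to\Gamma$ in $L^1(Q)$, because $T_k'(\hat\rho_j)=1$ on $\{\hat\rho_j\le k\}$ and $\Gamma_j$ is equi-integrable.

Suppose that $b'=0$ on $[M,\infty)$, and let $Q_k=\{\ov{T_k}\le M\}$. We have $0\le U_k\le T_k$, and $U_k=0$ on $[0,k]$. Therefore
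\[
\int_Q\ov{U_k}\le Ck^{1-\gamma},\qquad\int_{Q_k}\ov{U_k^{\gamma+1}}\le C\big(O_k^{\gamma+1}+M^{\gamma+1}\big).
\]
By interpolation, $\int_{Q_k}\ov{U_k^2}\to0$. Hence $b'(\ov{T_k})\,\ov{U_k\Dv u}\to0$ in $L^1(Q)$. Since $\ov{T_k}\to\rho$ in $L^1$, the other terms converge to those of \eqref{ren}.
\end{proof}

\begin{Proposition}\label{Pstr}
Both $\rho_j$ and $\hat\rho_j$ converge to $\rho$ in $L^1(Q)$.
\end{Proposition}

\begin{proof}
Define $L_k$ and $\pi_k$ by
\[
L_k(0)=L_k'(0)=0,\qquad L_k''(z)=\frac{T_k'(z)}{z+1/k},\qquad\pi_k=zL_k'-L_k.
\]
Then $L_k$ is convex, and it is the sum of a linear function and an element of $\B$. Its derivative is bounded and concave. The function $\pi_k$ belongs to $\B$, is nondecreasing, and satisfies
\[
0\le T_k(z)-\pi_k(z)\le k^{-1}\log(1+kz)\le\sqrt{z/k}.
\]
Consequently,
\begin{equation}\label{pik}
|\pi_k(\rho)-\ov{\pi_k}|\le T_k(\rho)-\ov{T_k}+\sqrt{\rho/k}.
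\end{equation}

Subtract \eqref{ren} from \eqref{bl}, both with $b=L_k$, and integrate in space. Using \eqref{Gl}, we find for a.e.\ $t$
\begin{align*}
\int_\Om\big(\ov{L_k}-L_k(\rho)\big)(t)={}&\int_0^t\!\!\int_\Om\big(\pi_k(\rho)\Dv u-\ov{\pi_k\Dv u}\big)\\
&+\int_0^t\!\!\int_\Om\Big[B\big(\ov{L_k'}-L_k'(\rho)\big)-A\big(\ov{zL_k'}-\rho L_k'(\rho)\big)\Big].
\end{align*}
We estimate the three terms on the right. Since $p$ and $\pi_k$ are nondecreasing, $\ov{p\pi_k}\ge\ov p\,\ov{\pi_k}$, and so \eqref{flux} gives $\ov{\pi_k\Dv u}\ge\ov{\pi_k}\Dv u$. The term with $B\ge0$ is nonpositive, because $L_k'$ is concave. Finally, $zL_k'=L_k+\pi_k$ with $L_k$ convex, so $\ov{zL_k'}-\rho L_k'(\rho)\ge\ov{\pi_k}-\pi_k(\rho)$. Thus
\begin{equation}\label{Lk}
\int_\Om\big(\ov{L_k}-L_k(\rho)\big)(t)\le\int_Q|\pi_k(\rho)-\ov{\pi_k}|\,\big(|\Dv u|+A\big).
\end{equation}
The right side tends to zero as $k\to\infty$. For the part with $\Dv u$, this follows from \eqref{pik} and Lemma \ref{Lren}. For the part with $A$, the right side of \eqref{pik} tends to zero in measure and is at most $1+2\rho$, while $A(1+\rho)\in L^1(Q)$.

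If $k\ge k_0$, then $L_k-L_{k_0}$ is convex. Hence
\[
0\le\ov{L_{k_0}}-L_{k_0}(\rho)\le\ov{L_k}-L_k(\rho),
\]
and \eqref{Lk} shows that $\ov{L_{k_0}}=L_{k_0}(\rho)$ a.e. Since $L_{k_0}''>0$ on $[0,k_0]$, the Young measure is a Dirac mass wherever $\rho<k_0$. As $k_0$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Passing to the Limit in the Coupling Terms}

Let $\hat u$ be a weak limit of $\hat u_j$ in $L^2H_0^1$. As in \eqref{prod}, we have $\rho\hat u=m=\rho u$ and $\hat m_j\cdot\hat u_j\wk m\cdot\hat u=\rho|u|^2$. Since $|u|^2\in L^1L^3$ and $\gamma>3/2$,
\[
\int_Q\hat\rho_j|\hat u_j-u|^2=\int_Q\big(\hat m_j\cdot\hat u_j-2\hat m_j\cdot u+\hat\rho_j|u|^2\big)\to0.
\]
We may therefore assume that, almost everywhere, $\hat\rho_j\to\rho$, that $\hat u_j\to u$ on $\{\rho>0\}$, and that $\hat\rho_j|\hat u_j|^2\to0$ on $\{\rho=0\}$. It follows that $\ba_j\to\ba$ for a.e.\ $(t,y)$, locally uniformly in $\xi$. The factor of $\omega_j$ in the definition of $F_j$ converges in the same sense.

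By Egorov's theorem and the weak compactness of $\omega_j$, there are bounded sets $S\subset Q\times\V$ on which these convergences are uniform and the limits are bounded, and for which $\sup_j\int_{S^c}\omega_j$ is as small as we wish. On $S$ we use $\omega_j\wk\sigma f$, and on $S^c$ we use \eqref{ui}. This gives
\begin{equation}\label{cl}
\ba_j\omega_j\wk\ba\sigma f\ \text{ in }L^1(Q\times\V),\qquad F_j\wk F\ \text{ in }L^1(Q).
\end{equation}
The same truncation gives lower semicontinuity for nonnegative integrands. Here the nonnegative terms which contain the factor $\hat\rho_j$ are simply dropped on $\{\rho=0\}$. Thus \eqref{Wb} implies the integrability required in Definition \ref{Def}, and
\begin{equation}\label{lsc}
\int_{Q\times\V}\psi D\sigma f\le\liminf_{j\to\infty}\int_{Q\times\V}\psi D_j\omega_j
\end{equation}
for all bounded $\psi=\psi(t)\ge0$.

We can now verify the equations. The continuity equation was obtained in \eqref{bl} and Lemma \ref{Lren}. By Propositions \ref{Pflux} and \ref{Pstr}, $p_j\to\rho^\gamma$ in $L^1((0,T)\times\Om')$ for all $\Om'\Subset\Om$. So \eqref{mj}, \eqref{prod} and \eqref{cl} give the momentum equation with datum $m_0$.

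Let $\varphi$ be a test function as in \eqref{wv}. It is continuous along billiard trajectories. Hence, between exchanges,
\[
\frac d{dt}\int\varphi f_j=\int(\varphi_t+v\cdot\nabla_x\varphi)f_j.
\]
The jump at $t_k$ is given by \eqref{tay}. We insert the definition of $K_j$ and replace $\nabla_\xi\varphi(t_k,x,\xi)$ by $\nabla_\xi\varphi(t,y,\xi)$, where $t\in(t_{k-1},t_k)$ and $|x-y|\le1/j$. The total error is at most $C_\varphi(\delta_j+1/j)\int H_j\omega_j$, which tends to zero. Thus
\[
\int_{Q\times\V}\big[(\varphi_t+v\cdot\nabla_x\varphi)f_j+(\ba_j\cdot\nabla_\xi\varphi)\omega_j\big]+\int_{\Om\times\V}\varphi(0)f_0=o(1),
\]
and \eqref{wv} follows from Proposition \ref{P2} and \eqref{cl}.

For the energy inequality, multiply \eqref{eij} by a smooth nonnegative function of $t$ and integrate. The kinetic energy of the gas converges by \eqref{prod}. The remaining terms are lower semicontinuous, by Fatou's lemma, weak convergence and \eqref{lsc}. This gives \eqref{ei}. The other bounds in Definition \ref{Def} follow from Proposition \ref{P1}.

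Finally, take $\varphi=\psi(t)\,s\,\zeta(s/R)\zeta(|v|/R)$ for $x\in\ov\Om$ in \eqref{wv}, and let $R\to\infty$. By dominated convergence,
\[
\int_{\Om\times\V}sf(t)=\int_{\Om\times\V}sf_0-\int_0^t\int_\Om\Gamma\quad\text{for a.e.\ }t.
\]
Together with the continuity equation, this shows that the total mass is conserved. The proof of Theorem \ref{T1} is complete. \qed

\end{document}
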